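\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Med}{\mathrm{Med}}

\begin{document}

\title{Sharp Conditions for Tightness of Maxima of\\ Generalized Branching Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider branching random walks with time dependent reproduction and arbitrary dependence between siblings. We prove that the maximum is tight around its median, with an exponential right tail, under two sets of assumptions. The first contains the tightness theorems of Fang, and the second asks for no regularity of the tails. Examples show that both are sharp. In a stationary ergodic environment, with a moment of order $1+\alpha$ on the offspring number, we find the necessary and sufficient condition for quenched tightness.
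\end{abstract}

\section{Introduction}

We consider generalized branching random walks (GBRW) in the sense of Fang \cite{F}. At time $0$ there is one particle, at the origin. At time $k\ge1$ every particle of generation $k-1$ is replaced by its children. Their number and their displacements from the parent form an independent copy of
$$(K_k;\,X_{k,1}\ge\dots\ge X_{k,K_k}),\qquad K_k\ge1,\quad m_k:=EK_k<\infty .$$
The law $\mathcal L_k$ of this vector may depend on $k$ in any way. Put
$$N_k(y)=\#\{i:X_{k,i}\ge y\},\qquad \mu_k=E\sum_i\delta_{X_{k,i}},\qquad g_k=\mu_k/m_k,\qquad \Pi_n=m_1\cdots m_n,$$
and write $\bar\mu_k(y)=\mu_k[y,\infty)$ and $\bar g_k(y)=g_k[y,\infty)$.

Let $Z_n$ be the size of generation $n$ and $\M_n$ its maximal position. Let $F_n=1-\bar F_n$ be the distribution function of $\M_n$, and $\Med_n=\inf\{x:F_n(x)\ge1/2\}$. We call the GBRW \emph{tight} if $\{\M_n-\Med_n\}_{n\geq0}$ is tight. We say that it has an \emph{exponential right tail} if $\bar F_n(\Med_n+t)\le Ce^{-at}$ for some $C,a>0$ and all $n,t$.

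We recall the earlier work. Dekking and Host \cite{DH} (1991) obtained tightness for displacements bounded on one side. For time homogeneous walks, under integrability assumptions, Addario-Berry and Reed \cite{AR} (2009) located the maximum and A\"{\i}d\'ekon \cite{A} (2013) proved convergence in law. Bramson and Zeitouni \cite{BZ} (2009) introduced a Lyapunov function which permits time dependence, and Fang \cite{F} (2012) adapted it to dependent siblings. Fang assumes that the walk is supercritical and the displacements are tight, both uniformly in time. He also assumes that families are bounded, or that they have bounded second moments and marginals which do not depend on the family size. Both \cite{BZ} and \cite{F} require that the right tails of the displacements have no flat pieces.

Mallein and Mi\l o\'s \cite{MM} (2019) found the logarithmic correction when the $\mathcal L_k$ are i.i.d. In their Appendix A.1 they discuss quenched tightness, for which they rely on \cite{F}. They expect that mild moment conditions on the branching suffice, and they bring up Gaussian steps with unbounded i.i.d.\ variances as a case that is not covered. Kriechbaum \cite{K} (2022) proved annealed tightness, with an explicit centering, for standard Gaussian steps and i.i.d.\ offspring numbers, and noted that \cite{F} does not apply when these are unbounded. Theorem \ref{t3} below settles quenched tightness in all these models. For environments in space, which we do not treat, see \cite{CDO,CD}.

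From \cite{BZ} we take the idea that a flat piece of $\bar F_n$ forces flat pieces, at much smaller heights, in the laws of the maxima of subtrees. We follow these flat pieces along a random line of descent, in the spirit of the spine method \cite{L97}, and use no Lyapunov function.

We first set up the recursion. For measurable $\phi:\R\to[0,1]$ let
$$T_k\phi(z)=1-E\prod_i\big(1-\phi(z+X_{k,i})\big),\qquad T_{j,k}=T_{j+1}\cdots T_k .$$
If the particles of generation $k$ are marked independently, one at $y$ with probability $\phi(y)$, then $T_{j,k}\phi(z)$ is the probability that a particle at $z$ at time $j$ has a marked descendant. Let $\bar F_n^k(x)$ be the probability that a particle at $0$ at time $k$ has a descendant in $(x,\infty)$ at time $n$. For fixed $n$ and $x$, the nondecreasing functions
\begin{equation}\label{uk}
u_k(z)=\bar F_n^k(x-z)\qquad\text{satisfy}\qquad u_{k-1}=T_ku_k .
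\end{equation}
Part (a) of the next lemma is a variant of \cite[Lemma 1]{F}. Part (b) is a relative of the capacity bounds of Lyons \cite{L92}.

\begin{lemma}\label{lem}
{\rm(a)} We have
$$E\sum_i\frac{\phi(z+X_{k,i})}{1+K_k\phi(z+X_{k,i})}\le T_k\phi(z)\le\int\phi(z+y)\,\mu_k(dy).$$
{\rm(b)} For $j<l\le k$ let $f_l\ge0$ satisfy $\int f_l\,d\mu_l=1$. Let $(\tilde Y_l,\tilde K_l)$ be independent, with laws $E\sum_if_l(X_{l,i})\delta_{(X_{l,i},K_l)}$, and put $R_l=f_{j+1}(\tilde Y_{j+1})\cdots f_l(\tilde Y_l)$. Then
$$T_{j,k}\phi(z)\ge E\bigg[\Big(\sum_{l=j+1}^k\tilde K_lR_l+\frac{R_k}{\phi(z+\tilde Y_{j+1}+\dots+\tilde Y_k)}\Big)^{-1}\bigg].$$
\end{lemma}

\begin{proof}
The upper bound in (a) is the union bound. The lower bound follows from
$$\prod_{i\le K}(1-s_i)\le \frac1K\sum_{i\le K}(1-s_i)^K\le\frac1K\sum_{i\le K}\frac1{1+Ks_i}.$$
It gives $T_l\phi(z)\ge E\big[f_l(\tilde Y_l)^{-1}\big(\tilde K_l+1/\phi(z+\tilde Y_l)\big)^{-1}\big]$. The map $s\mapsto(K+1/s)^{-1}$ is increasing and concave, so (b) follows by backward induction on $j$ and Jensen's inequality.
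\end{proof}

\section{Assumptions and statement of results}

The first set of assumptions involves real numbers $x_k$, which we are free to choose.
\begin{itemize}
\item[(B)] There is a random variable $K^*\ge1$ with $E\log K^*<\infty$ such that, for all $k,y,t$,
$$E[N_k(y);K_k>t]\le P(K^*>t)\,\bar\mu_k(y).$$
\item[(MT)] There is an $L>0$ such that $\bar\mu_k(y+L)\le\frac12\bar\mu_k(y)$ for all $k$ and all $y\ge x_k$.
\item[(SC)] $\liminf_n\frac1n\sum_{k\le n}\log\bar\mu_k(x_k)>0$.
\end{itemize}
When the marginal displacement law does not depend on the family size, (B) is a uniform $K\log K$ condition. Assumption (SC) says that the children who move by at least $x_k$ are supercritical on average.

\begin{theorem}\label{t1}
Under (B), (MT) and (SC), the GBRW is tight and has an exponential right tail.
\end{theorem}

This contains both theorems of \cite{F}. There (B) holds with a bounded $K^*$, or with $P(K^*>t)=1\wedge C/t$, while (MT) and (SC) hold with $x_k$ equal to a large negative constant. The joint tail assumption (GT) of \cite{F} has disappeared, and a single generation may be very wide. For instance:

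\begin{corollary}\label{cor}
The binary branching random walk with independent $N(0,\sigma_k^2)$ displacements in generation $k$ is tight if and only if $\sum_{k\le n}\sigma_k^2=O(n)$.
\end{corollary}

The second set of assumptions allows arbitrarily irregular tails. Fix $\alpha,\theta>0$ and put
$$\ell_k=\log EK_k^{1+\alpha},\qquad r_k(B)=\log\int e^{\theta(y-B)^+}g_k(dy)-\log\bar g_k(-B).$$
\begin{itemize}
\item[(B')] $\ell_n=o(n)$, $\sum_{k\le n}\ell_k=O(n)$ and $\liminf_n\frac1n\log\Pi_n>0$.
\item[(ET)] $\lim_{B\to\infty}\limsup_n\frac1n\sum_{k\le n}r_k(B)=0$.
\item[(V)] There are $b,\gamma>0$ such that, with probability tending to $1$, at least $e^{\gamma n}$ particles of generation $n$ lie to the right of
$$\sum_{k\le n}\int \big(y\vee(-b)\big)\,g_k(dy)+\theta^{-1}\log\Pi_n+\gamma n .$$
\end{itemize}
Here $\theta^{-1}\log\Pi_n$ is the length of the longest jump to be expected among $\Pi_n$ particles with tails $e^{-\theta y}$. So (V) asks that the walk outrun a typical particle which makes one such jump.

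\begin{theorem}\label{t2}
Under (B'), (ET) and (V), the GBRW is tight and has an exponential right tail.
\end{theorem}

The appendix shows that these conditions are sharp in the following sense. In (B), no law with $E\log K^*=\infty$ can be allowed. In (SC), exponential growth cannot be replaced by any slower growth. Assumption (MT) cannot be replaced by a uniform exponential moment, and the coefficient $\theta^{-1}$ in (V) cannot be lowered.

In an ergodic environment we obtain an exact criterion. Let $\psi_k(s)=\log\int e^{sy}g_k(dy)$.

\begin{theorem}\label{t3}
Let $(\mathcal L_k)_{k\ge1}$ be stationary and ergodic under $\mathbb P$. Assume that $\mathbb P(m_1>1)>0$ and that $\mathbb E\log EK_1^{1+\alpha}<\infty$ for some $\alpha>0$. The following are equivalent.
\begin{itemize}
\item[(i)] For some $\theta>0$, $\psi_1(2\theta)<\infty$ almost surely and $\mathbb E[\psi_1(2\theta)-2\psi_1(\theta)]<\infty$.
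\item[(ii)] In almost every environment, the GBRW is tight and has an exponential right tail.
\item[(iii)] In a set of environments of positive probability, some subsequence of $\{\M_n-\Med_n\}$ is tight.
\end{itemize}
\end{theorem}

Condition (i) holds whenever $\mathbb E|\psi_1(s)|<\infty$ for all small $s>0$, and in particular under the assumptions of \cite{MM} or of \cite{K}. For $N(0,\sigma_k^2)$ steps it reads $\mathbb E\sigma_1^2<\infty$. We do not know whether $\alpha=0$ can be allowed in Theorem \ref{t3}. For general deterministic sequences, Theorems \ref{t1} and \ref{t2} give sufficient conditions and not a characterization.

Theorem \ref{t1} is proved in Section \ref{s3}, up to an estimate which is deferred to Section \ref{s4}. Theorems \ref{t2} and \ref{t3} are proved in Sections \ref{s5} and \ref{s6}, and Corollary \ref{cor} in the appendix.

\section{A spine, main estimate and proof of Theorem \ref{t1}}\label{s3}

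Let $(u_k)_{k\ge j}$ be a finite or infinite sequence of nondecreasing functions $\R\to[0,1]$ with $u_{k-1}=T_ku_k$, and let $S_j$ be a point with $u_j(S_j)>0$. The \emph{spine} is a Markov chain $(S_k,\hat K_k)$, with law $\bP$ and filtration $\G_k$. Write
$$Y_k=S_k-S_{k-1},\qquad U_k=u_k(S_k),\qquad \phi_k=u_k(S_{k-1}+\cdot).$$
The transitions are given by
\begin{equation}\label{trans}
\bE[f(Y_k,\hat K_k)\mid\G_{k-1}]=\frac1{U_{k-1}}E\sum_if(X_{k,i},K_k)\,\phi_k(X_{k,i})\prod_{l<i}\big(1-\phi_k(X_{k,l})\big).
\end{equation}
For $f=1$ the sum telescopes and the right side equals $1$. Also $U_k>0$ almost surely. Dropping the product gives, for $f\ge0$,
\begin{equation}\label{dom}
\bE[f(Y_k,\hat K_k)\mid\G_{k-1}]\le\frac1{U_{k-1}}E\sum_if(X_{k,i},K_k)\,\phi_k(X_{k,i}).
\end{equation}
For $t\ge0$, the ratio
$$\lambda_k(t)=u_k(S_k-t)/U_k\in[0,1]$$
is a supermartingale. To see this, expand $u_{k-1}(S_{k-1}-t)$ as a telescoping sum, and use $\phi_k(\cdot-t)\le\phi_k$ in the product.

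For the functions \eqref{uk} we realize the spine inside the GBRW. Call a particle \emph{successful} if it has a descendant in $(x,\infty)$ at time $n$. Start from a particle $\xi_j$ at $S_j$ and condition it to be successful. Let $\xi_k$ be the successful child of $\xi_{k-1}$ with the smallest index, $S_k$ its position and $\hat K_k$ the size of its family. Then \eqref{trans} holds and $U_n=1$. Let $A_k$ be the event that none of $\xi_{j+1},\dots,\xi_k$ has a successful sibling, and include $A_k$ in $\G_k$. The branching property gives two facts.
\begin{itemize}
\item[(S1)] Given $\G_k$, the descendants of $\xi_k$ form a GBRW conditioned on the success of $\xi_k$. In particular, one of them is in $(x+t,\infty)$ at time $n$ with probability $\lambda_k(t)$. On $A_k$, all particles in $(x,\infty)$ at time $n$ descend from $\xi_k$.
\item[(S2)] Given $\G_{k-1}$, $Y_k$ and $\hat K_k$, the particle $\xi_k$ has a successful sibling with probability at most $1\wedge\hat K_kU_k$. Indeed, only the siblings with a larger index can be successful. Their subtrees are unconditioned, and they are not to the right of $\xi_k$.
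\end{itemize}

For the rest of this section and the next, assume (B), (MT) and (SC). Shifting generation $k$, we take $x_k=0$, and we write $m_k^+=\bar\mu_k(0)$. Fix an integer $k_0$ with $P(K^*>k_0)\le1/2$. Let $\phi\ge0$ be nondecreasing. Decomposing $\phi$ into indicators of half-lines, we obtain from (B) that
\begin{equation}\label{B1}
E\Big[w(K_k)\sum_i\phi(X_{k,i})\Big]\le Ew(K^*)\int\phi\,d\mu_k\qquad\text{for nondecreasing }w\ge0,
\end{equation}
with the reverse inequality for nonincreasing $w\geq0$. As $X_{k,1}$ is the largest displacement, it follows that
\begin{equation}\label{B2}
E[\phi(X_{k,1});K_k\le k_0]\ge\frac1{2k_0}\int\phi\,d\mu_k .
\end{equation}
In the same way, (MT) gives
\begin{equation}\label{MT1}
\int\phi(y-L)\,\mu_k(dy)\le\frac12\int\phi\,d\mu_k\qquad\text{if }\phi=0\text{ on }(-\infty,0).
\end{equation}
The main estimate is the following.

\begin{proposition}\label{p1}
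Let $c\in(0,1)$. There are $\delta,\beta\in(0,1)$ and $L'>0$, depending only on $c$, $L$ and the law of $K^*$, with the following property. If
\begin{equation}\label{good}
m_{j+1}^+\cdots m_k^+\ge e^{2c(k-j)}\qquad\text{for all }k>j,
\end{equation}
then for all $n\ge j$ and $x\in\R$,
$$\bar F_n^j(x)\le\delta\quad\text{implies}\quad\bar F_n^j(x+L')\le(1-\beta)\bar F_n^j(x).$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t1} assuming Proposition \ref{p1}]
By (SC) we can choose $c$ so that $\sum_{k\le n}\log m_k^+-2cn\to\infty$. Then \eqref{good} holds for infinitely many $j$. Take such a $j$, let $n\ge j$, and put $q=\inf\{x:\bar F_n^j(x)\le\delta\}$. By Proposition \ref{p1}, $\bar F_n^j(q+t)\le Ce^{-at}$ for all real $t$, where $C$ and $a$ do not depend on $n$. We may take $a<L^{-1}\log2$. Conditioning on generation $j$ gives
\begin{align*}
\bar F_n(q+t)&\le Ce^{-at}\prod_{k\le j}\int e^{ay}\mu_k(dy),\\
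F_n(q-t-1)&\le P\big(\text{some particle is below $-t$ at time }j\big)+E(1-\delta)^{Z_j}.
\end{align*}
The product is finite by (MT).

By \eqref{B2} we have $m_k\le2k_0$, so (B) gives $m_k-1\le tP(K_k\ge2)+2k_0P(K^*>t)$ for every $t\ge1$. By (SC), $m_k$ does not tend to $1$. Hence $\sum_kP(K_k\ge2)=\infty$, and $Z_j\to\infty$ almost surely.

Given $\epsilon\in(0,1/2)$, we now choose $j$ and then $t$ so that $P(|\M_n-q|>t+1)<\epsilon$ for all $n\ge j$. Then $|\Med_n-q|\le t+1$, and tightness follows. The first bound above, for one such $j$, gives the exponential right tail for $n\ge j$. For each $n<j$ it follows from (MT).
\end{proof}

\section{Analysis of the spine and proof of Proposition \ref{p1}}\label{s4}

We may assume that $j=0$ and $U_0=\bar F_n(x)\in(0,\delta]$, and we run the spine from $S_0=0$. Put $\epsilon=c/26$. Let $I_k$ be the set of points which are greater than or equal to some element of
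$$\{y\ge0:\phi_k(y)>e^\epsilon\phi_k(y-L)\}.$$
Thus $I_k$ is a half-line or is empty. Let $\sigma$ be the first $k\le n$ with $Y_k\in I_k$, and $\sigma=\infty$ if there is none. We show that a step into $I_k$ has a fair chance of keeping $\M_n$ close to $x$, and that such a step is likely to occur before the successful particles split.

\medskip\noindent\emph{Step 1: a step into $I_k$.}
Put $\beta_0=1-e^{-\epsilon}$ and $\beta_1=\beta_0^{k_0}/(4k_0)$. Choose an integer $r$ with $2^{-r}\le\beta_1$, and let $L'=(r+1)L$. Say that a particle \emph{overshoots} if it has a descendant in $(x+L',\infty)$ at time $n$.

Fix $S_{k-1}$ with $I=I_k\ne\emptyset$, and write $\phi=\phi_k$, $s=\phi(\inf I-L)$ and $w=\int_I\phi\,d\mu_k$. On $I$ we have $\phi\ge e^\epsilon s$. Hence $\phi-s\ge\beta_0\phi$ on $I$, and $1-s\ge\beta_0$.

Consider the children of an unconditioned particle at $S_{k-1}$. A child with displacement $y$ overshoots with probability $\phi(y-L')$. Call it \emph{far} if $y-rL\in I$. By \eqref{MT1}, applied $r$ times starting from $\phi1_I$, the expected number of far children that overshoot is at most $2^{-r}w\le\beta_1w$. A child that is not far overshoots with probability at most $s$. So the event that $X_{k,1}\in I$, the first child is successful, and only far children overshoot has probability at least
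$$E\big[1_I(X_{k,1})\,(\phi(X_{k,1})-s)(1-s)^{K_k-1}\big]\ge\beta_0^{k_0}E\big[(\phi1_I)(X_{k,1});K_k\le k_0\big]\ge2\beta_1w,$$
by \eqref{B2}. Subtracting, and using (S1) and \eqref{dom}, we get
$$\bP(Y_k\in I_k,\ \xi_{k-1}\text{ does not overshoot}\mid\G_{k-1})\ge\frac{\beta_1w}{U_{k-1}}\ge\beta_1\bP(Y_k\in I_k\mid\G_{k-1}).$$
Integrate over $\{\sigma\ge k\}\cap A_{k-1}$ and sum over $k$. This gives
\begin{equation}\label{exit}
\bP(\M_n\le x+L')\ge\beta_1\,\bP(\sigma\le n,\ A_{\sigma-1}).
\end{equation}

\medskip\noindent\emph{Step 2: before $\sigma$, the value $U_k$ decays exponentially.}
The function $\Phi(s)=E[s/(1+K^*s)]$ is strictly increasing, and $\Phi(s)/s\to1$ as $s\to0$. By Lemma \ref{lem}(a) and \eqref{B1}, $U_{k-1}\ge m_k^+\Phi(\phi_k(0))$. So, if $\delta$ is small, $U_{k-1}\le\delta m_k^+$ implies $\phi_k(0)\le e^\epsilon U_{k-1}/m_k^+$. For $y\notin I_k$, the definition of $I_k$ gives $\phi_k(y)\le e^{\epsilon(1+y^+/L)}\phi_k(0)$. Therefore
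\begin{equation}\label{flat}
\phi_k(y)\le e^{\epsilon(2+y^+/L)}\,U_{k-1}/m_k^+\qquad\text{if }y\notin I_k\text{ and }U_{k-1}\le\delta m_k^+ .
\end{equation}
Let $\sigma'$ be the first $k\le n$ with $Y_k\in I_k$ or $U_{k-1}>\delta m_k^+$, again with $\sigma'=\infty$ if there is none. By \eqref{dom}, \eqref{flat} and (MT),
$$\bE\big[e^{Y_k^+/4L};k<\sigma'\mid\G_{k-1}\big]\le1+\frac{e^{2\epsilon}}{m_k^+}\int_{[0,\infty)}e^{y/2L}\mu_k(dy)\le1+e^{2\epsilon}\sum_{i\ge0}\frac{e^{(i+1)/2}}{2^i}\le e^3 .$$
Hence $1_{\{k<\sigma'\}}\exp\big(\sum_{i\le k}Y_i^+/4L-3k\big)$ is a supermartingale. With probability at least $1-e^{-3}$ it never exceeds $e^3$. On that event, for $k\le n$ with $k<\sigma'$, we have $\sum_{i\le k}Y_i^+\le24kL$, and by \eqref{flat} and \eqref{good},
$$U_k\le\frac{\delta e^{26\epsilon k}}{m_1^+\cdots m_k^+}\le\delta e^{-ck}.$$
As $U_n=1$, this forces $\sigma'\le n$. The first of these inequalities, at time $\sigma'-1$, and \eqref{good} give $U_{\sigma'-1}\le\delta m_{\sigma'}^+$. Hence $\sigma=\sigma'$.

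\medskip\noindent\emph{Step 3: the successful particles do not split.}
By \eqref{B2}, $U_{k-1}\ge\int\phi_k\,d\mu_k/(2k_0)$. So (S2), \eqref{dom} and \eqref{B1} bound the probability that some $\xi_k$ with $U_k\le\delta e^{-ck}$ has a successful sibling by
$$\sum_{k\le n}\bE\big[1\wedge\delta e^{-ck}\hat K_k\big]\le2k_0\sum_{k\ge1}E\big[1\wedge\delta e^{-ck}K^*\big].$$
Since $E\log K^*<\infty$, the right side is less than $1/4$ for small $\delta$, by dominated convergence. With Step 2 this gives $\bP(\sigma\le n,A_{\sigma-1})\ge1/2$. Now \eqref{exit} proves the proposition with $\beta=\beta_1/2$.\qed

\section{Tightness for irregular tails}\label{s5}

In this section we assume (B'), (ET) and (V). We use a small parameter $\eta>0$. The constants $c_0,C_0$ and those implied by $O(\cdot)$ do not depend on $\eta$. Choose $B\ge b\vee1$ so that $\sum_{i\le k}r_i(B)\le\eta k$ for all large $k$, and put
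$$\chi(y)=(y\wedge B)\vee(-B),\qquad a_k=\sum_{i\le k}\int\chi\,dg_i .$$
By (B'), $\log\Pi_k$ is of order $k$, and $\max_{i\le k}\ell_i\le\eta k$ for all large $k$.

The first proposition says that a flat piece can only be produced by long jumps. The second says that the walk beats these jumps.

\begin{proposition}\label{p2}
There are $c_0,C_0>0$ such that, for every small $\eta$, there are $L,\epsilon,j_0>0$ with the following property. Suppose that $n>j\ge j_0$,
$$\bar F_n^j(x-a_j)\ge e^{-\eta j}/\Pi_j\qquad\text{and}\qquad\bar F_n^j(x-a_j+L)\ge(1-\epsilon)\bar F_n^j(x-a_j).$$
Then there are $k\in(j,n]$ and $D\in[c_0k,\log\Pi_k]$ such that
$$\bar F_n^k(x-a_k-D/\theta-C_0\eta k)\ge e^D/\Pi_k .$$
\end{proposition}

\begin{proposition}\label{p3}
Let $\phi=e^D\Pi_k^{-1}1_{[a_k+D/\theta+C_0\eta k,\infty)}$. If $\eta$ is small, then $T_{0,k}\phi(0)\to1$ as $k\to\infty$, uniformly in $D\in[c_0k,\log\Pi_k]$.
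\end{proposition}

\begin{proof}[Proof of Theorem \ref{t2} assuming Propositions \ref{p2} and \ref{p3}]
Fix a small $\eta$ and let $j$ be large. For $n\le j$ we have $Ee^{\theta\M_n}\le\Pi_je^{(\theta B+\eta)j}$. So there is a $C_1$ such that
\begin{equation}\label{early}
P(\M_n>C_1j)\le e^{-\eta j}\qquad\text{for }n\le j .
\end{equation}
Let $n>j$ and $\bar F_n(x)\ge2e^{-\eta j}$. By \eqref{early} and a union bound over generation $j$, $\bar F_n^j(x-C_1j)\ge e^{-\eta j}/\Pi_j$. Since $\bar F_n^j\le1$, there is a $C_2$ such that one of the points $x'=x-C_1j-iL$, $1\le i\le C_2j$, satisfies $\bar F_n^j(x'+L)\ge(1-\epsilon)\bar F_n^j(x')$. Apply Proposition \ref{p2} with $x'+a_j$ in place of $x$, and then \eqref{uk} and Proposition \ref{p3}. As $|a_j|\le Bj$, we find a constant $C$ and a sequence $\omega_j\to0$ such that, for all large $j$, all $n>j$ and all $x$,
$$\bar F_n(x)\ge2e^{-\eta j}\quad\text{implies}\quad\bar F_n(x-Cj)\ge1-\omega_j .$$
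For $n>j$ this gives $\bar F_n(\Med_n+Cj)<2e^{-\eta j}$ and $F_n(\Med_n-1-Cj)\le\omega_j$. Tightness follows. For $n\le j$ the right tail is controlled by \eqref{early}, because (V) gives $\Med_n\ge-bn$ for large $n$.
\end{proof}

\subsection{Proof of the propositions}

\begin{proof}[Proof of Proposition \ref{p2}]
Put $\kappa=\eta/(7B)$. For $B'\geq B+1/\kappa$, call a time $i$ \emph{bad} if
$$E[N_i(-B');K_i\le B']<(1-\kappa)m_i .$$
A bad time satisfies $r_i(B')+(B')^{-\alpha}e^{\ell_i}>\kappa$. By (B') and (ET), we can fix $B'$ so that the bad times have upper density less than $\kappa$. Let $L=2B'$ and $\epsilon=\kappa/2$.

Run the spine of \eqref{uk} from $S_j=a_j$, and define
$$D_k=\log(\Pi_kU_k),\qquad J_k=\sum_{i=j+1}^k(Y_i-B)^+,\qquad V_i=(\chi(Y_i)+B)\,1_{\{m_iU_i\le(1+4\kappa)U_{i-1}\}} .$$
Then $D_j\ge-\eta j$ and $0\le V_i\le2B$. By \eqref{dom},
$$\bE[V_i\mid\G_{i-1}]\le(1+4\kappa)\int(\chi+B)\,dg_i\le\int\chi\,dg_i+B+2\eta .$$
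Iterating \eqref{dom}, we also get
$$\bE e^{\theta J_k-D_k}\le e^{-D_j}e^{\sum_{i\le k}r_i(B)}\le e^{2\eta k},\qquad\bE\big[\hat K_k^\alpha e^{-D_k}\big]\le e^{-D_j}e^{\ell_k}\le e^{2\eta k}.$$
We use the Azuma--Hoeffding inequality, Markov's inequality and (S2), and sum over $k>j$. If $j_0$ is large, then with probability at least $3/4$ the following hold for all $k\in(j,n]$:
\begin{itemize}
\item[(a)] $\sum_{i=j+1}^k(V_i-B)\le a_k-a_j+3\eta k$;
\item[(b)] $\max(\theta J_k,\ \alpha\log\hat K_k)\le D_k+3\eta k$;
\item[(c)] if $\hat K_kU_k\le e^{-\eta k}$, then $\xi_k$ has no successful sibling.
\end{itemize}
Let $\sigma$ be the first $k>j$ with $\lambda_k(L)<1-\kappa$. By (S1),
$$\kappa\,\bP(\sigma\le n,\ A_\sigma)\le1-\lambda_j(L)\le\kappa/2 .$$
So we can fix a realization for which (a)--(c) hold and the event $\{\sigma\le n\}\cap A_\sigma$ fails. Let $k$ be the first time after $j$ with $\hat K_kU_k>e^{-\eta k}$. Since $U_n=1$, we have $k\le n$. By (c), $A_{k-1}$ holds, and therefore $\sigma\ge k$.

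Suppose that $j<i<k$, that $i$ is not bad, and that $Y_i\le B'$. For $y\ge-B'$ we then have
$$\phi_i(y)\ge u_i(S_i-L)\ge(1-\kappa)U_i .$$
Also $U_i\le e^{-\eta j}\le\kappa/B'$ if $j_0$ is large. Lemma \ref{lem}(a) gives
$$U_{i-1}\ge\frac{(1-\kappa)^2}{1+\kappa}\,m_iU_i\ge\frac{m_iU_i}{1+4\kappa},$$
where we used $\kappa\le1/7$. Hence $V_i-B=\chi(Y_i)$.

The remaining times $i\in(j,k]$ number at most $\kappa k+\kappa J_k+1$. This is $O(\kappa k)$, by (b) and $D_k\le\log\Pi_k$. At each of them, $\chi(Y_i)\le V_i-B+2B$. Since $y\le\chi(y)+(y-B)^+$, we conclude from (a) and (b) that
$$S_k\le a_j+\sum_{i=j+1}^k\chi(Y_i)+J_k\le a_k+D_k/\theta+O(\eta k).$$
Finally, the choice of $k$ and (b) give
$$D_k\ge\log\Pi_k-\log\hat K_k-\eta k\ge\log\Pi_k-D_k/\alpha-O(\eta k).$$
So $D_k\ge c_0k$ when $\eta$ is small. As $\bar F_n^k(x-S_k)=e^{D_k}/\Pi_k$, the proposition holds with $D=D_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3}]
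Let $j\le k$ be the largest integer with $\log\Pi_j\le D$. For large $k$, (B') gives $\log\Pi_j\ge D-\eta k$, and hence $j\ge c_1k$ with $c_1>0$ independent of $\eta$. Note that $\chi(y)\le y\vee(-b)$. So if $\eta$ is small, (V) shows that with probability tending to $1$ at least $e^{\gamma j}$ particles of generation $j$ lie to the right of
$$z=a_j+D/\theta+(C_0+1)\eta k .$$

Apply Lemma \ref{lem}(b) with $f_l=1_{[-B,\infty)}/\bar\mu_l(-B)$ for $j<l\le k$. Then $R_l\le e^{\eta k}\Pi_j/\Pi_l$. We have $E\tilde K_l^\alpha\le e^{\ell_l+r_l(B)}\le e^{2\eta k}$, so with probability tending to $1$ all the $\tilde K_l$ are at most $e^{3\eta k/\alpha}$. Further, $\tilde Y_l\ge\chi(\tilde Y_l)$ and $E\chi(\tilde Y_l)\ge\int\chi\,dg_l$. By Chebyshev's inequality, $\sum_l\tilde Y_l\ge a_k-a_j-\eta k$ with probability tending to $1$. On this event $R_k/\phi(z+\sum_l\tilde Y_l)\le e^{\eta k}$. Hence
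$$T_{j,k}\phi(z)\ge e^{-O(\eta k)}\ge e^{-\gamma j/2}$$
for small $\eta$ and large $k$. It follows that $1-T_{0,k}\phi(0)\le o(1)+\exp(-e^{\gamma j/2})$, uniformly in $D$.
\end{proof}

\section{Tightness in an ergodic environment}\label{s6}

We now prove Theorem \ref{t3}. If $g_1$ is almost surely a point mass, then $\M_n$ is a function of the environment and all three statements hold. We exclude this case. Put $h=\mathbb E\log m_1\in(0,\infty)$. By the ergodic theorem, (B') holds and $\sum_kP(K_k\ge2)=\infty$ in almost every environment, so $Z_j\to\infty$. Clearly (ii) implies (iii).

\subsection{Proof that (i) implies (ii)}

Let $\theta_1$ be the parameter in (i). Shift generation $k$ so that $\psi_k(\theta_1)=0$; this affects neither (i) nor (ii). Now $\psi_1(2\theta_1)$ is integrable. By convexity, $|\psi_1|\le\psi_1(2\theta_1)$ on $[0,2\theta_1]$ and $\psi_1\ge0$ on $[\theta_1,\infty)$. The Paley--Zygmund inequality gives
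\begin{equation}\label{PZ}
\bar g_1(-\theta_1^{-1}\log2)\ge\tfrac14e^{-\psi_1(2\theta_1)} .
\end{equation}
Let $\Psi=\mathbb E\psi_1$ and $\theta_0=\sup\{s:\Psi(s)<\infty\}$. For every $\theta\in(0,\theta_0)$, dominated convergence and \eqref{PZ} give $\mathbb Er_1(B)\to0$, so (ET) holds almost surely. By Theorem \ref{t2}, it remains to verify (V) for one such $\theta$.

As $\Psi(s)\to0$ when $s\downarrow0$, we can fix $s_0\in(0,\theta_1]$ with $\Psi(2s_0)-2\Psi(s_0)<h/2$. Jensen's inequality is strict for a nondegenerate law, so $\Psi(s_0)/s_0>\mathbb E\int y\,dg_1\ge-\infty$. Hence there are $b,\zeta>0$ with
$$\Psi(s_0)/s_0>\bar y+4\zeta,\qquad\text{where }\bar y=\mathbb E\int\big(y\vee(-b)\big)\,g_1(dy).$$
For $B>0$ put $\psi_k^B(s)=\log\int e^{s(y\wedge B)}g_k(dy)$ and $\Psi_B=\mathbb E\psi_1^B$. By \eqref{PZ}, $\Psi_B$ is finite. It is convex and continuously differentiable on $(0,\infty)$, and it increases to $\Psi$ as $B\to\infty$. The function $H_B(s)=s\Psi_B'(s)-\Psi_B(s)$ is nonnegative, continuous and nondecreasing, and $(\Psi_B(s)/s)'=H_B(s)/s^2$. For large $B$,
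$$H_B(s_0)\le\Psi_B(2s_0)-2\Psi_B(s_0)<h/2 .$$

We claim that there is a $\theta<\theta_0$ such that, for all large $B$, some $s\ge s_0$ satisfies
$$H_B(s)<h\qquad\text{and}\qquad H_B(s)/s\ge h/\theta-\zeta .$$
If $\theta_0=\infty$, take $s=s_0$ and $\theta=h/\zeta$. Otherwise choose $\theta<\theta_0<s_1$ and $h'\in(h/2,h)$ with $h'/s_1\ge h/\theta-\zeta$. As $B\to\infty$, $\Psi_B(s_1)\to\infty$ while $\Psi_B(s_0)$ stays bounded, so $H_B(s_1)\to\infty$. Thus $H_B(s)=h'$ for some $s\in[s_0,s_1]$, and the claim follows. Fix a large $B$ and such an $s$. Then
\begin{equation}\label{speed}
v:=\Psi_B'(s)\ge\frac{\Psi_B(s_0)}{s_0}+\frac{H_B(s)}s\ge\bar y+\frac h\theta+2\zeta .
\end{equation}

Apply Lemma \ref{lem}(b) with $f_k(y)=m_k^{-1}\exp\big(s(y\wedge B)-\psi_k^B(s)\big)$. Averaged over the environment, the sequence $(\mathcal L_k,\tilde Y_k,\tilde K_k)$ is stationary and ergodic, and $\tilde Y_1\wedge B$ has mean $v$. Also $\log\tilde K_1$ is integrable, because $\log E\tilde K_1^\alpha\le sB-\psi_1^B(s)+\ell_1$. So, almost surely,
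$$\liminf_n\frac1n\sum_{k\le n}\tilde Y_k\ge v,\qquad\frac1n\log R_n\to H_B(s)-h=:-3\gamma'<0,\qquad\log\tilde K_n=o(n).$$
Take $\phi=e^{-2\gamma'n}1_{[(v-\zeta/2)n,\infty)}$ in the lemma. Fatou's lemma gives
$$\liminf_nT_{0,n}\phi(0)\ge p_0:=E\Big[\Big(\sum_{k\ge1}\tilde K_kR_k\Big)^{-1}\Big]>0 .$$
Hence, with probability at least $p_0-o(1)$, generation $n$ has at least $e^{\gamma'n}$ particles in $[(v-\zeta/2)n,\infty)$.

Let $p_j$ be the analogue of $p_0$ for the environment shifted by $j$. By stationarity, $\limsup_jp_j>0$ almost surely. Use the $Z_j$ independent subtrees rooted in generation $j$. With probability at least $1-E(1-p_j)^{Z_j}-o(1)$, generation $n$ has at least $e^{\gamma'n/2}$ particles to the right of $(v-3\zeta/4)n$. Since $Z_j\to\infty$, this probability tends to $1$. By \eqref{speed} and the ergodic theorem, (V) holds with $\gamma=\zeta\wedge(\gamma'/2)$.\qed

\subsection{Proof that (iii) implies (i)}

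We apply the ergodic theorem to countably many functions of the environment only. Fix an environment in which it holds for all of them, and in which a subsequence of $\{\M_n-\Med_n\}$ is tight.

By Helly's theorem we can pass to a further subsequence such that, for each $k$, the functions $z\mapsto\bar F_n^k(\Med_n-1-z)$ converge to a nondecreasing left-continuous function $u_k$ at its continuity points. By bounded convergence, $u_{k-1}=T_ku_k$ outside a countable set, and hence everywhere by left-continuity. We have $u_0(0)\ge1/2$, and $u_0(-\infty)=0$ by tightness. Run the spine of $(u_k)_{k\ge0}$ from $S_0=0$.

For integers $t\ge0$, the supermartingale $\lambda_k(t)$ has an almost sure limit $\lambda(t)$. This limit is nonincreasing in $t$, and $\bE\lambda(t)\le\lambda_0(t)\to0$. So $\lambda(t)\to0$ almost surely as $t\to\infty$. We show that the decay is exponential, and then pass it on to the displacement law.

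\medskip\noindent\emph{Step 1: a bound on the steps.}
Put $W_k=\log(1/\bar g_k(Y_k))+\log^+(U_{k-1}/U_k)$. We have $\int\bar g_k^{-1/2}dg_k\le2$, so \eqref{dom} gives
$$\bE\prod_{k\le n}\bar g_k(Y_k)^{-1/2}\le2^{n+1}\Pi_n,\qquad\bE\prod_{k\le n}\Big(1+\frac{U_{k-1}}{U_k}\Big)\le2^n\Pi_n .$$
By the Cauchy--Schwarz inequality, $\bE\exp(\frac14\sum_{k\le n}W_k)\le2^{n+1}\Pi_n$. With $H=4(h+1)$, the Borel--Cantelli lemma and Jensen's inequality give
\begin{equation}\label{W}
\limsup_n\frac1n\sum_{k\le n}W_k\le H\quad\text{a.s.},\qquad\limsup_n\frac1n\sum_{k\le n}\bE W_k\le H .
\end{equation}
Note that $\bP(Y_k>B)\le\bE W_k/\log(1/\bar g_k(B))$. So, for each $\epsilon>0$, the upper density of $\{k:\bP(Y_k>B)>\epsilon\}$ tends to $0$ as $B\to\infty$.

\medskip\noindent\emph{Step 2: exponential decay of $\lambda$.}
Fix an integer $C\ge1$ with $\lambda_0(C)\le1/10$. Then $\bP(\lambda_k(C)>1/2)\le1/5$ for all $k$. For a law $G$ let $Q(G;C)=\sup_zG[z,z+C]$. The Kolmogorov--Rogozin inequality \cite{R} states that, for $0<\epsilon\le C$ and an absolute constant $A$,
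$$Q(g_1*\dots*g_d;C)\le\frac{AC}\epsilon\Big(\sum_{i\le d}\big(1-Q(g_i;\epsilon)\big)\Big)^{-1/2}.$$
As $g_1$ is nondegenerate with positive probability, the left side tends to $0$ almost surely as $d\to\infty$. Fix $d$ so that $G_j=g_{j+1}*\dots*g_{j+d}$ satisfies $Q(G_j;C)\le1/40$ for a set of $j$ of positive density.

The quantity $s^{-1}T_{j,j+d}(s1_{[-B,\infty)})(0)$ increases to $\Pi_{j+d}/\Pi_j$ as $s\downarrow0$ and $B\uparrow\infty$. By this and Step 1, there are an integer $B\ge1$ and a rational $\delta\in(0,1)$ such that infinitely many $j$ satisfy $Q(G_j;C)\le1/40$, $\bP(S_{j+d}-S_j>B)\le1/5$ and
\begin{equation}\label{eff}
T_{j,j+d}(s1_{[-B,\infty)})(0)\ge\frac s2\,\frac{\Pi_{j+d}}{\Pi_j}\qquad\text{for all }s\in[0,\delta].
\end{equation}
For such a $j$ define the nondecreasing function
$$\rho(y)=\frac{\Pi_{j+d}\,u_{j+d}(S_j+y)}{\Pi_jU_j},\qquad\text{and put }\rho_j=\rho(S_{j+d}-S_j).$$
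By \eqref{dom}, the law of $S_{j+d}-S_j$ given $\G_j$ is at most $\rho\,dG_j$. For $i\ge0$, the set of $y$ with $\rho(y)\in(2^{1-i},2^{2-i}]$ and $\rho(y-C)\le\rho(y)/2$ has diameter at most $C$. Hence
$$\bP\big(\rho_j\le4,\ \lambda_{j+d}(C)\le1/2\big)\le\sum_{i\ge0}2^{2-i}Q(G_j;C)\le1/5 .$$
So the event $\{\rho_j>4,\ S_{j+d}-S_j\le B\}$ has probability at least $2/5$. With probability at least $2/5$, it occurs for infinitely many of these $j$.

When it occurs, let $t\ge0$ and $s=\big(\delta\wedge\lambda_{j+d}(t+2B)\big)U_{j+d}$. For $y\ge-B$ we have $u_{j+d}(S_j-t+y)\ge s$. Thus \eqref{eff} gives
$$\lambda_j(t)\ge\frac{\rho_j}2\big(\delta\wedge\lambda_{j+d}(t+2B)\big)\ge2\big(\delta\wedge\lambda_{j+d}(t+2B)\big).$$
Let $j\to\infty$ and recall that $\lambda(t)\to0$. With positive probability, $\lambda(t+2B)\le\lambda(t)/2$ for all large integers $t$. Put $a=(\log2)/(2B)$. We can now fix a realization of the spine, and a number $C'\ge1$, such that the first bound in \eqref{W} holds and $\lambda_k(t)\to\lambda(t)<C'e^{-at}$ for all integers $t\ge0$.

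\medskip\noindent\emph{Step 3: the tail of one generation.}
Keeping only the rightmost child in $u_{k-1}=T_ku_k$, we see that
$$\lambda_{k-1}(t)\,U_{k-1}\ge P(X_{k,1}\ge Y_k+t)\,U_k ,$$
where $Y_k$ is now a fixed number. For integers $N\ge0$ define a function of $\mathcal L_k$ by
$$\Theta_k(N)=\inf_y\Big\{\log\frac1{\bar g_k(y)}+\log^+\max_{t=0,\dots,N}e^{at}P(X_{k,1}\ge y+t)\Big\}.$$
By left-continuity the infimum may be taken over rational $y$, so $\Theta_k(N)$ is measurable. Taking $y=Y_k$ shows that $\Theta_k(N)\le W_k+\log C'$ for all large $k$. By \eqref{W} and the ergodic theorem, $\mathbb E\Theta_1(N)\le H+\log C'$ for every $N$. By monotone convergence, $\Theta=1+\sup_N\Theta_1(N)$ is integrable.

Let $\mathcal L_1$ be any law with $\Theta<\infty$. For each $N$ there is a $y_N$ with $\bar g_1(y_N)\ge e^{-\Theta}$ and $P(X_{1,1}\ge y_N+t)\le e^{\Theta-at}$ for $t=0,\dots,N$. The first inequality bounds $y_N$ from above, and the second bounds it from below for large $N$. A limit point $y$ satisfies $\bar g_1(y)\ge e^{-\Theta}$ and $P(X_{1,1}>y+t)\le e^{\Theta-at}$ for all integers $t\ge0$. Put $\theta=a\alpha/(4+4\alpha)$. By H\"older's inequality,
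$$e^{\psi_1(2\theta)-2\theta y}\le E\big[K_1e^{2\theta(X_{1,1}-y)}\big]\le e^{\ell_1/(1+\alpha)}\big(Ee^{a(X_{1,1}-y)/2}\big)^{\alpha/(1+\alpha)}\le C''e^{\ell_1+\Theta},$$
where $C''$ depends only on $a$. Also $e^{\psi_1(\theta)-\theta y}\ge e^{-\Theta}$. Therefore
$$\psi_1(2\theta)-2\psi_1(\theta)\le\ell_1+3\Theta+\log C'',$$
and (i) holds.\qed

\section*{Appendix}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $\sum_{k\le n}\sigma_k^2=O(n)$. Let $\Sigma$ be a large constant and $L=2\Sigma$. Take $x_k=-\Sigma$ if $\sigma_k\le\Sigma$, and $x_k=\sigma_k^2/\Sigma$ otherwise. The ratio $\bar g_k(y+L)/\bar g_k(y)$ is nonincreasing in $y$. At $y=x_k$ it is at most $1/5$ in the first case and at most $e^{-2}$ in the second, so (MT) holds. In both cases $\bar\mu_k(x_k)\ge1.6\,e^{-2\sigma_k^2/\Sigma^2}$, so (SC) holds when $\Sigma$ is large. Theorem \ref{t1} applies with $K^*=2$.

For the converse we allow, more generally, nonrandom $K_k\in\{1,2\}$ and i.i.d.\ displacements with a log-concave law $g_k$. Log-concavity was used for homogeneous walks in \cite{Ba}. Convolution preserves log-concavity, and so does composition with $s\mapsto s(2-s)$ on $[0,1]$. Hence $\bar F_n$ is log-concave, and tightness implies an exponential right tail. For some $C,\theta>0$ we get
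$$e^{\sum_{k\le n}\psi_k(2\theta)}\le Ee^{2\theta\M_n}\le Ce^{2\theta\Med_n},\qquad\tfrac12e^{\theta\Med_n}\le Ee^{\theta\M_n}\le\Pi_ne^{\sum_{k\le n}\psi_k(\theta)} .$$
It follows that
\begin{equation}\label{nec}
\sum_{k\le n}\big(\psi_k(2\theta)-2\psi_k(\theta)\big)\le2\log\Pi_n+O(1).
\end{equation}
In the Gaussian case the left side is $\theta^2\sum_{k\le n}\sigma_k^2$.
\end{proof}

\noindent\textbf{Sharpness of (SC).}
Take nonrandom $K_k\in\{1,2\}$ and independent standard exponential displacements. Then (B) and (MT) hold with $x_k=0$. By Theorem \ref{t1} and \eqref{nec}, the walk is tight if and only if (SC) holds.

\medskip\noindent\textbf{Sharpness of (MT) and (V).}
Start from the binary walk with independent $N(0,1)$ steps, and let $v=\sqrt{2\log2}$. For this walk $\M_n/n\to v$, and for $0\le c<v$ the number of particles to the right of $cn$ grows exponentially \cite{Bi}. Fix $c>0$ and times $n_i$ with $n_{i+1}/n_i\to\infty$. In generation $n_i$, let each child independently make an additional jump of length $cn_i$ with probability $2^{-n_i}$.

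With $\theta=(\log2)/c$ we have $\sup_k\int e^{\theta|y|}g_k(dy)<\infty$. Assumptions (B), (B') and (ET) hold, and $\theta^{-1}\log\Pi_n=cn$. If $c<v$, then (V) holds for large $b$ and the walk is tight.

Now let $c>v$. The jumps before time $n_i$ contribute $o(n_i)$ to any position. With probability tending to $1/e$ no particle jumps at time $n_i$, and then $\M_{n_i}=(v+o(1))n_i$. With probability tending to $1-1/e$ some particle jumps, and then $\M_{n_i}\ge(c-o(1))n_i$. So the walk is not tight. If $\theta^{-1}$ in (V) were replaced by $\beta\theta^{-1}$ with $\beta<1$, Theorem \ref{t2} would fail for $c\in(v,v/\beta)$.

\medskip\noindent\textbf{Sharpness of (B).}
Let $K^*\ge2$ satisfy $E\log K^*=\infty$. Put $\epsilon_k=P(K^*>4^k)$ for $k\ge3$, and $\epsilon_k=0$ for $k<3$. Then $\epsilon_k\to0$ and $\sum_k\epsilon_k=\infty$. Recursively, let $c_k$ be the median of $Z_k$, and let $K_{k+1}=c_k$ with probability $\epsilon_k/c_k$ and $K_{k+1}=2$ otherwise. As $m_k\le3$, we have $2^k\le c_k\le4^k$ for $k\ge3$. So the inequality in (B) holds whenever the displacements are i.i.d.\ and independent of the family size.

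We claim that $\log(Z_k/c_k)$ is not tight. Following Heyde \cite{H}, choose $s_k>0$ so that $e^{-s_kZ_k}$ is a martingale with mean $1/2$. If the claim fails, then $s_kc_k$ stays away from $0$ and $\infty$, and $s_kZ_k$ converges almost surely to a limit in $(0,\infty)$. Since $Z_{k+1}/Z_k\to2$ in probability, we get $s_k/s_{k+1}\to2$, and so $Z_{k+1}/Z_k\to2$ almost surely. On the other hand, $Z_k/c_k$ stays away from $0$ and $\infty$. By the conditional Borel--Cantelli lemma, a family of size $c_k$ is born at infinitely many times $k+1$. At these times $Z_{k+1}/Z_k\ge2+(c_k-2)/Z_k$, a contradiction.

Hence there is an $\epsilon>0$ such that, for every $A$ and infinitely many $k$, no interval of length $A$ contains $\log Z_k$ with probability $1-\epsilon$ or more. Let all displacements vanish, except at times $n_1<n_2<\cdots$ when they are independent standard exponentials. Then (MT) and (SC) hold with $x_k=0$. Once $n_1,\dots,n_{i-1}$ are fixed, $\M_{n_i}-\log Z_{n_i}$ is tight over all choices of $n_i$. So we can choose $n_i$ such that no interval of length $i$ contains $\M_{n_i}$ with probability $1-\epsilon/2$ or more. This walk is not tight.

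\end{document}
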